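\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmF}{Theorem F}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\PH}{\mathcal{PH}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oU}{\overline{U}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Robust Ergodic Properties of Mostly Contracting Systems:
an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Andersson proved that partially hyperbolic local diffeomorphisms with mostly
contracting central direction form a $C^2$-open set, that their number of
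physical measures is upper semi-continuous, and that these measures vary
continuously as long as their number stays constant. We give a short,
self-contained proof. All three statements follow from one lower bound for the
measure of a basin, and the same argument gives finitude, the no holes property
and stochastic stability. Neither Pesin theory nor the natural extension is
used.
\end{abstract}

\section{Introduction}

Individual orbits of a chaotic map $f:M\to M$ are hard to describe, but their
statistics may be simple. The points whose statistics are given by a
probability $\mu$ form its \emph{basin}
\[
\B(\mu)=\Big\{x\in M:\ \frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)}\to\mu
\text{ weakly}\Big\},
\]
and $\mu$ is called \emph{physical} when this set has positive volume. One
would like to know that finitely many basins account for almost every point,
and that the corresponding measures survive perturbations of $f$.

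Bonatti and Viana \cite{BV} settled the first question for partially hyperbolic
diffeomorphisms with mostly contracting central direction. Dolgopyat \cite{D}
obtained stability for a class of these with a unique physical measure.
Andersson \cite{A} treated both questions for local diffeomorphisms with any
number of physical measures. His proof disintegrates iterated measures exactly
over a bundle of discs with densities. It then uses Pesin's stable manifold and
absolute continuity theorems, Pliss' lemma, and special `balanced'
disintegrations, defined through the natural extension.

For diffeomorphisms there are later approaches, which give further information.
Dolgopyat, Viana and Yang \cite{DVY} describe the physical measures by periodic
orbits and recover semi-continuity and stability. They take finitude from
\cite{BV} and openness from \cite{A}, and use Katok's theorem on hyperbolic
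measures. Yang \cite{Y} proves openness in the $C^1$ topology by means of
entropy along the unstable foliation.

Here we prove the theorems of \cite{A} in their original generality. We attach
to each probability $\nu$ a number $\Delta(\nu)$, its \emph{defect}, which
measures how far $\nu$ is from being comparable to an average of volumes on
unstable discs. We show:
\begin{itemize}
\item The defect of any measure that is absolutely continuous along unstable
discs tends to zero under iteration (Proposition \ref{decay}).
\item If $g$ is near $f$ and $\mu$ is $g$-ergodic with zero defect, then there
is a function $\varphi$ in a fixed finite partition of unity such that
\[
\int\varphi\,d\mu\ge\eta\qquad\text{and}\qquad
\int\varphi\,d\nu\le L\big(\nu(\B(\mu))+\Delta(\nu)\big)\quad\text{for all }\nu,
\]
with uniform constants $\eta,L>0$ (Proposition \ref{key}).
\end{itemize}
The second inequality plays the part of Doeblin's condition for Markov chains.
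Taking for $\nu$ another ergodic measure gives finitude. Taking iterates of a
volume gives the no holes property and openness. Taking a smoothing of $\mu$
shows that $\mu$ is physical. Since $\varphi$ is continuous and ranges over a
finite set, one can also let $g$ tend to $f$, which gives stability.

Apart from the cone criterion for partial hyperbolicity, we use only textbook
analysis, Birkhoff's theorem and the maximal ergodic theorem. The little that
is needed about stable sets is proved in Lemma \ref{holonomy}.

Several ingredients are borrowed. Iterating volumes on unstable discs goes back
to \cite{PeSi}, and the identification of physical measures with the ergodic
limits is the strategy of \cite{BV}. The curvature bound is as in \cite{ABV}.
Approximation in total variation and the argument on extreme points come from
\cite{T,A}. Uniform contraction on a set of definite measure is used in
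\cite{D,BDP,A}. The comparison of volumes in Lemma \ref{holonomy} is a version
of the classical covering proof of absolute continuity (see \cite{PuSh,Ta}),
and is related to the coupling in \cite{D}. The final count, in which each
physical measure of $g$ occupies one of $f$, is Andersson's. Our contribution is
the defect and the inequality above, which make the rest of the machinery
unnecessary.

\section{Preliminary notions and statement of results}

Let $M$ be a smooth compact Riemannian manifold. A \emph{system} is a $C^2$
local diffeomorphism of $M$, and systems carry the $C^2$ topology. We write
$\M(X)$ for the Borel probabilities on $X$ with the weak topology. Theorems are
lettered as in \cite{A}.

\subsection{Partial hyperbolicity}

Fix an open set $U\subset M$ and, over $\oU$, a continuous field $S^u$ of closed
cones around a $u$-dimensional subbundle, where $0<u<\dim M$. A system $f$
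belongs to $\PH$ if
\begin{itemize}
\item $f(\oU)\subset U$, and $Df$ sends non-zero vectors of $S^u$ into the
interior of $S^u$;
\item there is a continuous invariant bundle $E^c_f$ over $\oU$, of codimension
$u$, which meets $S^u$ only in zero;
\item there are $c_0>0$ and $\gamma>1$ such that
$|Df^nv|\ge c_0\gamma^{n}\max\{1,|Df^nw|\}$ for all $n\ge0$, $x\in\oU$ and unit
vectors $v\in S^u_x$, $w\in E^c_f(x)$.
\end{itemize}
This is the setting of \cite[Section 2.1]{A}, written in terms of cones. (If
these objects are given only over $U$, replace $U$ by a slightly smaller
neighbourhood of $f(\oU)$. No statement below is affected.) As in \cite{A}, we
use the standard consequence of the cone criterion that $\PH$ is open and that
$E^c_f(x)$ is continuous in $(f,x)$. We write $D^cf=Df|_{E^c_f}$.

\subsection{Mostly contracting central direction}

A \emph{$u$-disc} is a compact embedded $u$-dimensional disc $W\subset\oU$ of
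class $C^{1+\mathrm{Lip}}$ tangent to $S^u$. Its volume is denoted by $\vol_W$
and its normalised volume by $m_W$. Put
\[
\lambda^c_+(f,x)=\limsup_{n\to\infty}\frac1n\log\|D^cf^n(x)\| .
\]

\begin{defn}
A system $f\in\PH$ is mostly contracting, written $f\in MC$, if
$m_W\{x:\lambda^c_+(f,x)<0\}>0$ for every $u$-disc $W$.
\end{defn}

Since $\lambda^c_+$ is constant along orbits, it makes no difference whether the
discs are taken in $U$ or in $\oU$. Physical measures are always understood to
be supported in $U$.

\begin{thmA}
If $f\in MC$, then $f$ has finitely many physical measures, and Lebesgue almost
every point of $U$ lies in the basin of one of them.
\end{thmA}

\subsection{Robustness and statistical stability}

The main theorem is the following.

\begin{thmB}
\
\begin{enumerate}
\item The set $MC$ is $C^2$-open.
\item The number of physical measures is upper semi-continuous on $MC$.
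\item Suppose that this number equals $k$ throughout a set
$\mathcal C\subset MC$. Then each $f\in\mathcal C$ is statistically stable
within $\mathcal C$: on a neighbourhood of $f$ in $\mathcal C$ there are weakly
continuous maps $\Phi_1,\dots,\Phi_k$ such that the physical measures of $g$ are
exactly $\Phi_1(g),\dots,\Phi_k(g)$.
\end{enumerate}
\end{thmB}

Corollaries C, D and E of \cite{A} (openness of uniqueness, open and dense
statistical stability, and stable ergodicity) are formal consequences of
Theorems A and B.

\subsection{Stochastic stability}

For $\epsilon>0$, let $\omega_\epsilon$ be a probability on the $C^2$ ball of
radius $\epsilon$ about $f$, and put
$\mathcal T_\epsilon\nu=\int g_*\nu\,d\omega_\epsilon(g)$. Assume that
$\mathcal T_\epsilon\delta_x$ is absolutely continuous for every $x$. A
\emph{zero noise limit} is an accumulation point, as $\epsilon\to0$, of
probabilities $\mu_\epsilon$ on $U$ with
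$\mathcal T_\epsilon\mu_\epsilon=\mu_\epsilon$.

\begin{thmF}
If $f\in MC$, then every zero noise limit is a convex combination of the
physical measures of $f$.
\end{thmF}

\section{Toolbox}

None of the statements depends on the Riemannian metric. We therefore embed $M$
in some $\R^d$ and use the induced metric. Let $\pi$ be the nearest point
projection from a tubular neighbourhood onto $M$. We identify a $u$-dimensional
subspace of $\R^d$ (a \emph{plane}) with the orthogonal projection onto it, so
that
\[
\|P-Q\|=\max\{\dist(v,Q): v\in P,\ |v|=1\}.
\]

Fix $f\in MC$ and a small neighbourhood $\U\subset\PH$ of $f$, which will be
shrunk finitely many times. All constants are uniform over $\U$, and
$a\asymp a'$ means that $a/a'$ lies between two positive constants. Let $b\ge1$
bound the norms of both projections of the splitting $T_xM=P\oplus E^c_g(x)$,
for all $g\in\U$, $x\in\oU$ and planes $P\subset S^u_x$. The mostly contracting
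hypothesis is not used before Section \ref{contraction}.

\subsection{Standard discs}

Consider any composition $F_n=g_n\circ\dots\circ g_1$ of members of $\U$. For
$x\in\oU$ and a plane $P\subset S^u_x$, write $x_k=F_k(x)$ and $P_k=DF_k(x)P$,
and let $J_n(x,P)$ be the Jacobian of $DF_n(x)|_P$.

\begin{lemma}\label{planes}
There are $C\ge 1$ and $0<\tau<1$ such that, for all $v\in S^u_x$ and all planes
$P\subset S^u_x$, $Q\subset S^u_y$,
\begin{align}
|DF_n(x)v|&\ge C^{-1}\tau^{-n}|v|,\label{expand}\\
\|P_n-Q_n\|&\le C\tau^n\|P-Q\|+C\sum_{k\le n}\tau^{n-k}|x_k-y_k|,\label{angle}\\
\Big|\log\frac{J_n(x,P)}{J_n(y,Q)}\Big|&\le C+C\sum_{k\le n}|x_k-y_k|.
\label{jac}
\end{align}
\end{lemma}

\begin{proof}
Choose $\ell$ so that $F=f^\ell$ satisfies, for all $x$ and $P\subset S^u_x$,
\[
\|(DF|_P)^{-1}\|<\frac12,\qquad
\|DF|_{E^c_f(x)}\|\,\|(DF|_P)^{-1}\|<\frac1{4b}.
\]
If $\U$ is small, the same holds for every composition $F$ of $\ell$ members of
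$\U$. This gives (\ref{expand}) with $\tau=2^{-1/\ell}$. We claim that
\begin{equation}\label{block}
\|DF(x)P-DF(y)Q\|\le\tfrac12\|P-Q\|+O(|x-y|).
\end{equation}
We may assume that $|x-y|$ is small. Let $Q'$ be the orthogonal projection of
$Q$ to $T_xM$. Then $\|Q-Q'\|=O(|x-y|)$, so the projection onto $E^c_f(x)$ along
$Q'$ has norm at most $2b$. Thus for each $v\in P$ there is $w\in E^c_f(x)$ with
$v+w\in Q'$ and $|w|\le2b\|P-Q'\||v|$. It follows that
\[
\dist(DF(x)v,DF(x)Q')\le|DF(x)w|\le\tfrac12\|P-Q'\|\,|DF(x)v|.
\]
As $F$ is $C^2$, the map $(x,P)\mapsto DF(x)P$ is Lipschitz, so
$\|DF(x)Q'-DF(y)Q\|=O(|x-y|)$. This proves (\ref{block}).

Iterating (\ref{block}), and using the Lipschitz property for the fewer than
$\ell$ remaining steps, gives (\ref{angle}). Finally, $\log J_1$ is Lipschitz in
$(x,P)$, so (\ref{jac}) follows from the chain rule by summing (\ref{angle}).
\end{proof}

Let $W$ be a $u$-disc. Its image may intersect itself, so we work on $W$, with
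the path metric $d_n$ in which a curve has the length of its image under $F_n$.
Write $B_n(x,s)$ for the closed $d_n$-balls, and $J_n(x)=J_n(x,T_xW)$. By
(\ref{expand}),
\begin{equation}\label{back}
|x_k-y_k|\le d_k(x,y)\le C\tau^{n-k}d_n(x,y)\qquad(k\le n).
\end{equation}
Put $K=1+C^2/(1-\tau^2)$. Inserting (\ref{back}) in (\ref{angle}) gives
\begin{equation}\label{curv}
\|DF_n(x)T_xW-DF_n(y)T_yW\|\le K\,d_n(x,y)\qquad\text{for }n\ge n(W),
\end{equation}
where $n(W)$ depends only on a Lipschitz constant for $x\mapsto T_xW$. Fix
$r=1/(500K)$.

\begin{defn}
A standard disc centred at $x$ is a $u$-disc $\Gamma$ parametrised by
\[
v\mapsto x+Iv+\psi(v),\qquad v\in\R^u,\ |v|\le r,
\]
where $I:\R^u\to\R^d$ is a linear isometry, $\psi$ takes values in
$(I\R^u)^\perp$, $\psi(0)=0$, $D\psi(0)=0$, and $D\psi$ is $2K$-Lipschitz. Its
core is the part where $|v|\le r/2$. The restriction of $m_\Gamma$ to the core
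is denoted by $m^\circ_\Gamma$.
\end{defn}

By the Arzel\`a--Ascoli theorem, the parametrisations form a $C^1$-compact set
$\D$. Both $m_\Gamma$ and $m^\circ_\Gamma$ depend continuously on
$\Gamma\in\D$. On a standard disc, the path distance is at most twice the
Euclidean distance, and the tangent plane is $2K$-Lipschitz.

\begin{lemma}\label{discs}
Let $W$ be a $u$-disc, $n\ge n(W)$, and $d_n(x,\partial W)>10r$.
\begin{enumerate}
\item[(a)] There is a set $V_n(x)$, with
$B_n(x,r)\subset V_n(x)\subset B_n(x,2r)$, which $F_n$ maps diffeomorphically
onto a standard disc centred at $x_n$. The image of $B_n(x,r/2)$ lies in its
core.
\item[(b)] $J_n\asymp J_n(x)$ on $B_n(x,5r)$, and
$\vol_W B_n(x,s)\asymp s^u/J_n(x)$ for $0<s\le5r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(y)$ be the orthogonal projection of $y_n-x_n$ to $P=DF_n(x)T_xW$. By
(\ref{curv}), the tangent planes of the image of $B_n(x,10r)$ are within $1/50$
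of $P$. On this ball, $q$ is therefore a local diffeomorphism which shortens
$d_n$-lengths by a factor between $1$ and $1.1$. Lifting radial segments gives
an inverse branch of $q$ on the ball of radius $5r$ in $P$. For $s\le 5r$, this
branch maps the ball of radius $s$ onto a set between $B_n(x,s)$ and
$B_n(x,2s)$. Composed with $F_n$, it parametrises the graph of a map $\psi$ with
$\|D\psi\|\le1/40$, and $D\psi$ is $2K$-Lipschitz by (\ref{curv}). This proves
(a), and shows that $B_n(x,s)$ has $d_n$-volume $\asymp s^u$. Now (b) follows
from (\ref{jac}) and (\ref{back}).
\end{proof}

\subsection{The defect of a measure}

The image of a disc cannot in general be cut into standard discs. It can,
however, be covered by them with bounded overlap, except near its boundary. The
next definition asks for no more than this. The constant $C_0$ will be fixed in
Proposition \ref{decay}.

\begin{defn}
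The defect $\Delta(\nu)$ of $\nu\in\M(\oU)$ is the infimum of $e(\oU)$ over all
finite non-negative measures $p$ on $\D$ and $e$ on $\oU$ such that
\begin{equation}\label{defect}
\int m_\Gamma\,dp(\Gamma)\le\nu+e
\qquad\text{and}\qquad
\nu\le C_0\int m^\circ_\Gamma\,dp(\Gamma)+e .
\end{equation}
\end{defn}

The choice $p=0$, $e=\nu$ gives $\Delta\le1$, so only $p$ and $e$ of mass at
most $2$ matter. Conditions (\ref{defect}) are linear and weakly closed in
$(\nu,p,e)$. By compactness, the infimum is attained, and $\Delta$ is convex and
lower semi-continuous. Such a function is a supremum of continuous affine ones,
so it satisfies Jensen's inequality: for any measurable family $\nu_t$ indexed
by a probability space,
\begin{equation}\label{jensen}
\Delta\Big(\int\nu_t\,dt\Big)\le\int\Delta(\nu_t)\,dt .
\end{equation}
Adding $|\nu-\nu'|$ to $e$ shows that $\Delta$ is $1$-Lipschitz in the total
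variation norm.

Call $\nu\in\M(\oU)$ \emph{regular} if $\nu\ll\int m_{W_t}\,dt$ for some
measurable family of $u$-discs. Measures of zero defect are regular, by
(\ref{defect}). So is normalised Lebesgue measure on $U$, by Fubini's theorem in
countably many charts whose horizontal slices are $u$-discs.

\begin{prop}\label{decay}
The constant $C_0$ can be chosen so that $\Delta((F_n)_*\nu)\to0$ whenever $\nu$
is regular and each $F_n$ is an arbitrary composition of $n$ members of $\U$.
\end{prop}

\begin{proof}
Push-forward does not increase the total variation norm. By the Lipschitz
property of $\Delta$, we may thus assume that the density of $\nu$ with respect
to $\int m_{W_t}\,dt$ is positive and continuous. By (\ref{jensen}) and
dominated convergence, we may further assume that $\nu=\phi\,m_W$ for a single
$u$-disc $W$ and a positive continuous $\phi$.

Let $X_n=\{x\in W:d_n(x,\partial W)>10r\}$. Then $\nu(X_n)\to1$ by
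(\ref{expand}). For large $n$, take a maximal set $\{z_i\}\subset X_n$ with
mutual $d_n$-distances greater than $r/2$, and put $V_i=V_n(z_i)$,
$\Gamma_i=F_n(V_i)$. The balls $B_n(z_i,r/2)$ cover $X_n$. The balls
$B_n(z_j,r/4)$ are disjoint, and lie in $B_n(z_i,5r)$ whenever $V_j$ meets
$V_i$. By Lemma \ref{discs}(b), no point belongs to more than a constant number
$C_1$ of the $V_i$.

The $d_0$-diameters of the $V_i$ tend to zero, so for large $n$ the function
$\phi$ varies by a factor at most $2$ on each of them. Using Lemma
\ref{discs}(b) again, and enlarging $C_1$ independently of $W$ and $\phi$, we
get
\[
C_1^{-1}\nu(V_i)\,m_{\Gamma_i}\le(F_n)_*(\nu|_{V_i})\le
C_1\nu(V_i)\,m_{\Gamma_i},
\]
where restrictions are not normalised. Since $F_n$ maps $B_n(z_i,r/2)$ into the
core of $\Gamma_i$, the measure $(F_n)_*\nu$ satisfies (\ref{defect}) with
\[
C_0=C_1^3,\qquad p=C_1^{-2}\sum_i\nu(V_i)\,\delta_{\Gamma_i},\qquad
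e=(F_n)_*(\nu|_{W\setminus X_n}).\qedhere
\]
\end{proof}

For $g\in\U$, let $\A_g$ be the compact convex set of $g$-invariant
$\mu\in\M(\oU)$ with $\Delta(\mu)=0$. It takes the place of the set of Gibbs
$u$-states.

\begin{cor}\label{states}
Let $g\in\U$.
\begin{enumerate}
\item[(a)] If $\nu$ is regular and $\nu_n=\frac1n\sum_{j<n}g^j_*\nu$, then
$\Delta(\nu_n)\to0$, and all accumulation points of $\nu_n$ lie in $\A_g$.
\item[(b)] If $\mu\in\A_g$ and $E$ is an invariant set with $\mu(E)>0$, then
$\mu(\,\cdot\,|E)\in\A_g$. In particular, the extreme points of $\A_g$ are
ergodic.
\item[(c)] If $\mu\in\A_g$ and $h\in\U$, then $\Delta(h_*\mu)=0$.
\item[(d)] If $g_n\to g$, $\mu_n\in\A_{g_n}$ and $\mu_n\to\mu$, then
$\mu\in\A_g$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Proposition \ref{decay}, convexity and lower
semi-continuity. For (b), apply (a) to the regular invariant measure
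$\mu(\,\cdot\,|E)$. For (c), note that $h_*\mu=(h\circ g^{n-1})_*\mu$ for every
$n\ge1$, and apply Proposition \ref{decay}. In (d), $\mu$ is $g$-invariant, and
$\Delta(\mu)=0$ by lower semi-continuity.
\end{proof}

\subsection{Uniform central contraction}\label{contraction}

Given $N\ge1$ and $g\in\U$, put $G=g^N$ and
\[
H_g=\Big\{x\in\oU:\ \prod_{j=0}^{n-1}\|D^cG(G^jx)\|\le(4b)^{-n}
\text{ for all }n\ge1\Big\}.
\]

\begin{lemma}\label{uniform}
There are arbitrarily large $N$ for which, after shrinking $\U$, there is
$\theta>0$ such that all $g\in\U$ and $\mu\in\A_g$ satisfy
\begin{equation}\label{negative}
\int\log\|D^cG\|\,d\mu<-1-\log4b
\end{equation}
and $\mu(H_g)\ge\theta$.
\end{lemma}

\begin{proof}
Let $\mu\in\A_f$ and $E=\{x\in\oU:\lambda^c_+(f,x)\ge0\}$. If $\mu(E)>0$, then
$\mu(\,\cdot\,|E)$ satisfies (\ref{defect}) with $e=0$, by Corollary
\ref{states}(b). Here $p\ne0$, and $m_\Gamma(E)=1$ for $p$-almost every
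$\Gamma$, contrary to $f\in MC$. So $\mu(E)=0$.

The numbers $a_n(\mu)=\int\log\|D^cf^n\|\,d\mu$ are subadditive in $n$ and
continuous in $\mu\in\A_f$. By Fatou's lemma,
$\limsup a_n(\mu)/n\le\int\lambda^c_+\,d\mu<0$. Hence finitely many of the open
sets $\{a_n<0\}$ cover $\A_f$. If $m$ is a common multiple of their indices,
then $\max_{\A_f}a_m<0$. So (\ref{negative}) holds for $g=f$ and every large
multiple $N$ of $m$. It persists for $g$ near $f$, by Corollary
\ref{states}(d) and the continuity of $E^c_g$.

Put $\zeta=\log(4b\|D^cG\|)$. The complement of $H_g$ is the set where some
Birkhoff sum of $\zeta$ under $G$ is positive. The maximal ergodic theorem says
that the integral of $\zeta$ over this set is non-negative. Therefore
\[
-\mu(H_g)\sup|\zeta|\le\int_{H_g}\zeta\,d\mu\le\int\zeta\,d\mu<-1,
\]
and $\sup|\zeta|$ is bounded uniformly in $g$.
\end{proof}

Fix such an $N$, so large that $N\ge n(\Gamma)$ for all $\Gamma\in\D$ and that
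$DG$ expands vectors of $S^u$ by a factor at least $100$. From now on, constants
may depend on $N$.

\subsection{Stable sets}

Call a Borel set $Y\subset\oU$ \emph{saturated} for $g$ if $x\in Y$, $y\in\oU$
and $|g^nx-g^ny|\to0$ imply $y\in Y$. The part of any basin lying in $\oU$ is
saturated.

\begin{lemma}\label{holonomy}
After shrinking $\U$, there are $\delta,c>0$ with the following property. Let
$g\in\U$, let $Y$ be saturated for $g$, and let $B\subset\R^d$ be an open ball
of radius $\delta$. If $\Gamma,\Gamma'\in\D$ and the core of $\Gamma'$ meets
$B$, then
\[
m_{\Gamma'}(Y)\ge c\,m^\circ_\Gamma(Y\cap H_g\cap B).
\]
\end{lemma}

\begin{proof}
In this proof $d_n$, $B_n$, $V_n$ and $J_n$ refer to $G^n$, on $\Gamma$ or on
$\Gamma'$. Thus $100\,d_n\le d_{n+1}\le\Lambda d_n$, where $\Lambda$ is a uniform
bound for $\|DG\|$. In particular, for $n\ge1$, Lemma \ref{discs} applies at
every point whose $d_0$-distance from the boundary is at least $r/4$. Put
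$\rho=r/\Lambda$. Choose $\delta$ and $\U$ so small that $10b\delta\le\rho/8$
and
\begin{equation}\label{modulus}
\|D^cG(z)\|\le\tfrac32\|D^cG(x)\|\qquad\text{whenever }|x-z|\le2\delta .
\end{equation}
We shall reduce $\delta$ once more.

\medskip\noindent\textbf{Step 1.} \emph{For each $x\in H_g\cap B$ there is
$y\in\Gamma'$ with $d_0(y,\partial\Gamma')\ge r/4$ and}
\begin{equation}\label{shadow}
|G^nx-G^ny|\le2^{-n}\rho/8\qquad\text{for all }n\ge0 .
\end{equation}

Start from a point $y^0\in B$ in the core of $\Gamma'$. We construct points
$y^n\in\Gamma'$ such that the errors $e_n=|G^nx-G^ny^n|$ satisfy
\begin{equation}\label{induction}
d_n(y^n,y^{n+1})\le2b\,e_n,\qquad e_{n+1}\le2b\,\|D^cG(G^nx)\|\,e_n .
\end{equation}
Suppose $y^0,\dots,y^n$ have been found. Since $x\in H_g$, we have
$e_k\le2\delta\,2^{-k}$ for $k\le n$, and so $d_0(y^0,y^n)\le8b\delta\le r/4$.
Hence $z=G^ny^n$ lies in the core of a standard disc $\Gamma''$, namely
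$\Gamma'$ if $n=0$ and $G^n(V_n(y^n))$ otherwise. The vector $G^nx-z$ is within
$O(e_n^2)$ of $T_zM$, so
\[
G^nx-z=v+w+O(e_n^2),\qquad v\in T_z\Gamma'',\quad w\in E^c_g(z),\quad
|v|,|w|\le b\,e_n .
\]
Moving along the graph $\Gamma''$ a distance at most $2|v|$, we reach a point
$z'=z+v+O(e_n^2)$. Let $y^{n+1}$ be the corresponding point of $\Gamma'$.
Taylor's formula for $G\circ\pi$ at $z$ gives
\[
G^{n+1}x-G(z')=DG(z)w+O(e_n^2).
\]
Since $\|D^cG\|$ is bounded away from zero, this and (\ref{modulus}) yield
(\ref{induction}), provided that $\delta$ is small enough. This completes the
induction.

By (\ref{induction}), the $y^n$ converge to a point $y$ with
$d_n(y^n,y)\le\sum_{k\ge n}2b\,e_k\le8b\delta\,2^{-n}$. Hence
$d_0(y^0,y)\le r/4$ and $|G^nx-G^ny|\le10b\delta\,2^{-n}$, as required.

\medskip\noindent\textbf{Step 2.} \emph{Comparison of volumes.} Let $A$ be a
compact subset of $Y\cap H_g\cap B$ in the core of $\Gamma$. The set $A'$ of all
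$y\in\Gamma'$ satisfying (\ref{shadow}) for some $x\in A$ is compact and
contained in $Y$. Standard discs have comparable volumes, so by inner regularity
it suffices to bound $\vol_\Gamma(A)$ by a constant times $\vol_{\Gamma'}(A')$.

Fix $n\ge1$. Take a maximal set $\{x_i\}\subset A$ with mutual $d_n$-distances
greater than $\rho$, and let $y_i\in A'$ be the points given by Step 1. For
$i\ne j$, let $k\le n$ be the first time at which $d_k(x_i,x_j)>\rho$. Either
$k=0$, or $d_k(x_i,x_j)\le\Lambda\rho=r$ and so $x_j\in V_k(x_i)$. In both cases
we may compare distances within a standard disc, and obtain
$|G^kx_i-G^kx_j|>\rho/2$. By (\ref{shadow}),
\[
d_n(y_i,y_j)\ge|G^ky_i-G^ky_j|>\rho/4 .
\]
So the balls $B_n(y_i,\rho/8)\subset\Gamma'$ are disjoint, while the balls
$B_n(x_i,\rho)\subset\Gamma$ cover $A$. Moreover, $J_n(x_i)\asymp J_n(y_i)$ by
(\ref{jac}) and (\ref{shadow}). Lemma \ref{discs}(b) now gives
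\[
\vol_\Gamma(A)\le\sum_i\vol_\Gamma B_n(x_i,\rho)\asymp
\vol_{\Gamma'}\Big(\bigcup_iB_n(y_i,\rho/8)\Big).
\]
The last union lies within distance $100^{-n}\rho$ of the compact set $A'$.
Letting $n\to\infty$ finishes the proof.
\end{proof}

\subsection{The basin inequality}

Fix a finite continuous partition of unity $\mathcal P$ on $M$, each member of
which is supported in an open ball of radius $\delta$.

\begin{prop}\label{key}
There are $\eta,L>0$ such that, for every $g\in\U$ and every ergodic
$\mu\in\A_g$, some $\varphi_\mu\in\mathcal P$ satisfies
$\int\varphi_\mu\,d\mu\ge\eta$ and
\begin{equation}\label{basin}
\int\varphi_\mu\,d\nu\le L\big(\nu(\B(\mu))+\Delta(\nu)\big)
\qquad\text{for all }\nu\in\M(\oU).
\end{equation}
\end{prop}

\begin{proof}
Let $Y=\B(\mu)\cap\oU$ and $\eta=\theta/\#\mathcal P$. By Birkhoff's theorem and
Lemma \ref{uniform}, $\mu(Y\cap H_g)\ge\theta$. Choose
$\varphi_\mu\in\mathcal P$ with $\int_{Y\cap H_g}\varphi_\mu\,d\mu\ge\eta$, and
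a ball $B$ of radius $\delta$ containing its support. The measure $\mu$
satisfies (\ref{defect}) with $e=0$ and $p$ of mass at most $1$, so some
$\Gamma\in\D$ has $m^\circ_\Gamma(Y\cap H_g\cap B)\ge\eta/C_0$. By Lemma
\ref{holonomy}, $m_{\Gamma'}(Y)\ge c\eta/C_0$ for all $\Gamma'$ in the open set
$\D_B$ of standard discs whose core meets $B$.

Now let $(p,e)$ realise the defect of $\nu$. Evaluate the first inequality of
(\ref{defect}) on $Y$ and the second on $B$:
\[
\frac{c\eta}{C_0}\,p(\D_B)\le\nu(Y)+\Delta(\nu),\qquad
\int\varphi_\mu\,d\nu\le\nu(B)\le C_0\,p(\D_B)+\Delta(\nu).
\]
Together these give (\ref{basin}).
\end{proof}

\section{Finitude and the no holes property}\label{finitude}

We prove the conclusion of Theorem A for every $g\in\U$, without knowing yet
that $g$ is mostly contracting.

\begin{proof}[Proof of Theorem A]
There are three steps, each an application of (\ref{basin}).

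\medskip\noindent\emph{1. The set $\A_g$ has finitely many ergodic elements.}
If $\mu\ne\mu'$ are two of them, then $\mu'(\B(\mu))=0$ and $\Delta(\mu')=0$.
Thus
\begin{equation}\label{exclusive}
\int\varphi_\mu\,d\mu\ge\eta,\qquad\int\varphi_\mu\,d\mu'=0 .
\end{equation}
So $\mu\mapsto\varphi_\mu$ is an injection into the finite set $\mathcal P$.
Call the ergodic elements $\mu_1,\dots,\mu_k$. By Corollary \ref{states}(b) and
the Krein--Milman theorem, $\A_g$ is their convex hull.

\medskip\noindent\emph{2. Every regular measure gives full mass to
$\bigcup_i\B(\mu_i)$.} Otherwise, conditioning on the complement produces a
regular $\nu$ that gives zero mass to each $\B(\mu_i)$. Basins are invariant, so
the same is true of the averages $\nu_n$ in Corollary \ref{states}(a). As
$\Delta(\nu_n)\to0$, inequality (\ref{basin}) gives
$\int\varphi_{\mu_i}\,d\nu_n\to0$ for every $i$. But an accumulation point of
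$\nu_n$ is a convex combination of the $\mu_i$, and so gives some
$\varphi_{\mu_i}$ a positive integral. This is a contradiction.

\medskip\noindent\emph{3. Each $\mu=\mu_i$ is physical.} For small $t\in\R^d$,
the map $h_t(x)=\pi(g(x)+t)$ belongs to $\U$. Let $\nu$ be the average of
$(h_t)_*\mu$ over the ball $|t|<s$. It is absolutely continuous, because
$t\mapsto h_t(x)$ is a submersion for every $x$. It has zero defect, by
Corollary \ref{states}(c) and (\ref{jensen}). For small $s$ it is weakly close
to $\mu$, so $\int\varphi_\mu\,d\nu>0$. Now (\ref{basin}) gives
$\nu(\B(\mu))>0$, and so $\B(\mu)$ has positive volume.

\medskip
By the second step, the basins of the $\mu_i$ cover Lebesgue almost all of $U$.
Since $g$ is a local diffeomorphism, they also cover almost all of
$\bigcup_n g^{-n}(U)$. This set contains the basin of every measure supported in
$U$, so there are no other physical measures.
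\end{proof}

\section{Robustness and statistical stability}

\subsection{Openness}

\begin{proof}[Proof of Theorem B, part 1]
Let $g\in\U$. Split an orbit segment into blocks of length $N$, starting at each
of its first $N$ points in turn, and average the resulting estimates. This gives
\[
\log\|D^cg^n(x)\|\le\frac1N\sum_{j=0}^{n-1}\log\|D^cG(g^jx)\|+O(1).
\]
If $x\in\B(\mu)\cap\oU$ with $\mu\in\A_g$, it follows from (\ref{negative}) that
$\lambda^c_+(g,x)\le\frac1N\int\log\|D^cG\|\,d\mu<0$. By the second step of
Section \ref{finitude}, this applies to $m_W$-almost every point of every
$u$-disc $W$. Hence $\U\subset MC$.
\end{proof}

\subsection{Statistical stability}

\begin{proof}[Proof of Theorem B, parts 2 and 3]
Let $\mu_1,\dots,\mu_k$ be the physical measures of $f$. Suppose that
$g_n\to f$, and that each $g_n$ has $l$ distinct physical measures
$\nu_{n,1},\dots,\nu_{n,l}$. Pass to a subsequence along which, for each $j$,
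the function $\varphi_{\nu_{n,j}}$ is a fixed $\varphi_j\in\mathcal P$ and
$\nu_{n,j}$ converges to some $\nu_j$. By Corollary \ref{states}(d), $\nu_j$ is
a convex combination $\sum_i\alpha_{ji}\mu_i$. By (\ref{exclusive}),
\[
\int\varphi_j\,d\nu_j\ge\eta,\qquad\int\varphi_j\,d\nu_{j'}=0\quad(j'\ne j).
\]
The first relation provides an index $i(j)$ with $\alpha_{j,i(j)}>0$ and
$\int\varphi_j\,d\mu_{i(j)}>0$. The second then forces
\begin{equation}\label{zero}
\alpha_{j',i(j)}=0\qquad(j'\ne j).
\end{equation}
Thus $j\mapsto i(j)$ is injective, and $l\le k$. This proves part 2.

If $l=k$, then $j\mapsto i(j)$ is a bijection, and (\ref{zero}) says that
$\nu_j=\mu_{i(j)}$ for all $j$. This applies to a subsequence of any sequence in
$\mathcal C$ converging to any point of $\mathcal C$. Hence the set of physical
measures varies continuously on $\mathcal C$ in the Hausdorff topology. Given
$f\in\mathcal C$, choose disjoint closed neighbourhoods of $\mu_1,\dots,\mu_k$.
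For $g\in\mathcal C$ near $f$, the $i$th of them contains exactly one physical
measure $\Phi_i(g)$ of $g$, and the maps $\Phi_i$ are continuous. This proves
part 3.
\end{proof}

\section{Stochastic stability}

Proposition \ref{decay} was stated for arbitrary compositions, so it already
covers random perturbations.

\begin{proof}[Proof of Theorem F]
Let $\epsilon$ be so small that $\omega_\epsilon(\U)=1$. The measure
$\mu_\epsilon=\int\mathcal T_\epsilon\delta_x\,d\mu_\epsilon(x)$ is absolutely
continuous, hence regular. By stationarity and (\ref{jensen}),
\[
\Delta(\mu_\epsilon)\le\int\Delta\big((g_n\circ\dots\circ g_1)_*\mu_\epsilon\big)
\,d\omega_\epsilon^{\mathbb N}(g_1,g_2,\dots).
\]
The right hand side tends to zero as $n\to\infty$, by Proposition \ref{decay}
and dominated convergence. So $\Delta(\mu_\epsilon)=0$, and every zero noise
limit has zero defect by lower semi-continuity. It is also $f$-invariant,
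because the supports of the $\omega_\epsilon$ shrink to $f$. It therefore lies
in $\A_f$, which is the convex hull of the physical measures.
\end{proof}

\begin{thebibliography}{PuSh}

\bibitem[ABV]{ABV} J. F. Alves, C. Bonatti and M. Viana, \emph{SRB measures for
partially hyperbolic systems whose central direction is mostly expanding},
Invent. Math. 140 (2000), 351--398.

\bibitem[A]{A} M. Andersson, \emph{Robust ergodic properties in partially
hyperbolic dynamics}, Trans. Amer. Math. Soc. 362 (2010), 1831--1867;
arXiv:0810.2048.

\bibitem[BV]{BV} C. Bonatti and M. Viana, \emph{SRB measures for partially
hyperbolic systems whose central direction is mostly contracting}, Israel J.
Math. 115 (2000), 157--193.

\bibitem[BDP]{BDP} K. Burns, D. Dolgopyat and Ya. Pesin, \emph{Partial
hyperbolicity, Lyapunov exponents and stable ergodicity}, J. Statist. Phys. 108
(2002), 927--942.

\bibitem[D]{D} D. Dolgopyat, \emph{On dynamics of mostly contracting
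diffeomorphisms}, Comm. Math. Phys. 213 (2000), 181--201.

\bibitem[DVY]{DVY} D. Dolgopyat, M. Viana and J. Yang, \emph{Geometric and
measure-theoretical structures of maps with mostly contracting center}, Comm.
Math. Phys. 341 (2016), 991--1014; arXiv:1410.6308.

\bibitem[PeSi]{PeSi} Ya. Pesin and Ya. Sinai, \emph{Gibbs measures for partially
hyperbolic attractors}, Ergodic Theory Dynam. Systems 2 (1982), 417--438.

\bibitem[PuSh]{PuSh} C. Pugh and M. Shub, \emph{Ergodic attractors}, Trans.
Amer. Math. Soc. 312 (1989), 1--54.

\bibitem[Ta]{Ta} A. Tahzibi, \emph{Stably ergodic diffeomorphisms which are not
partially hyperbolic}, Israel J. Math. 142 (2004), 315--344.

\bibitem[T]{T} M. Tsujii, \emph{Physical measures for partially hyperbolic
surface endomorphisms}, Acta Math. 194 (2005), 37--132.

\bibitem[Y]{Y} J. Yang, \emph{Entropy along expanding foliations},
arXiv:1601.05504.

\end{thebibliography}

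\end{document}
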